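# Systematic Biases in Estimating the Properties of Black Holes Beyond the Linear-Signal Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forecasts of waveform systematics in gravitational-wave (GW) astronomy rely on the linear-signal approximation (LSA) or on noiseless injections. Neither guarantees that an interval computed from noisy data contains the true parameters. We construct an exact bias-to-error ratio that bounds the effect of a waveform error on likelihood intervals in every noise realization. It applies at any signal-to-noise ratio $\rho$ and mismatch $\mathcal M$, and it allows for prior boundaries, singular Fisher matrices and secondary maxima. It reduces to the usual ratio for a linear model, and it gives a guaranteed bias horizon from a noiseless fit to an injection with amplified waveform error. We then determine when the LSA can be trusted. With only extrinsic parameters aligned, its error in the coverage probability is $O(\sqrt{\mathcal M}+\rho^{-1}+\rho\mathcal M)$, and no formula using the same inputs avoids a breakdown at $\rho\mathcal M\sim1$. Aligning all nuisance parameters removes the last term. We also bound the change in the Bayesian posterior. Finally, we show in solvable models that extrinsic alignment can overestimate the distance bias horizon by an arbitrary factor, and that the best current noiseless criteria can report no bias when the coverage tends to zero.

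## I. Introduction

Since the first detection of a binary black hole [1], GW observations have become a source of information on stellar evolution, cosmology and gravity. The Einstein Telescope and Cosmic Explorer [2] should record mergers with signal-to-noise ratios (SNRs) above a thousand. The statistical errors of such events will be very small, while the errors of the waveform models do not shrink with the SNR.

The standard estimate of the resulting bias is the LSA formula of Flanagan and Hughes [3] and Cutler and Vallisneri [4]. Dhani *et al.* [5] applied it to the spin-precessing models SEOBNRv5PHM and IMRPhenomXPHM. They showed that the waveforms must first be aligned in time, phase, polarization and in-plane spin orientation (see also Ref. [6]). They then computed the fraction of biased events and the *bias horizon*, the distance within which the bias exceeds the statistical error. They identified the LSA as the main limitation of their study and left open its validity as a function of the mismatch. They also noted that it ignores prior boundaries and can predict spins far outside the physical range.

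Several studies go beyond the linear formula. Higher-order corrections appear in Refs. [7, 8], and Šarčević *et al.* [9] recently carried the expansion to fifth order in the model error. Toubiana and Gair [10] and Thompson *et al.* [11] compare noiseless best fits with and without the parameter of interest held fixed. Their criteria are much less conservative than the classical requirement $\|\delta h\|<1$ [3, 12], but they assume a Gaussian posterior and treat the residual orthogonal to the model as harmless. Recent numerical surveys map the biases directly [13, 14]. Marsat [13] stresses the role of curvature and finds that waveform errors can reverse the ranking of sky modes. To our knowledge, the classical requirement is still the only GW accuracy criterion that controls a noisy analysis without assumptions on the shape of the likelihood.

In this work, we construct a measure of bias that needs no such assumption. It is never larger than $\|\delta h\|$ and can be arbitrarily smaller. We use it to obtain a guaranteed bias horizon and to answer the question of validity raised in Ref. [5].

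Some ingredients come from statistics. The convexity of acceptance regions is classical [15]. Curvature bounds for nonlinear regression appear in Refs. [16, 17], and asymptotic and finite-sample theories of misspecified models in Refs. [18, 19]. Mendelson [20] measured nonconvexity by asking how far a residual can be amplified before its best fit changes. The exact ratio, the horizon formula and the bounds derived from them are, as far as we know, new. All our results are analytic.

Section II fixes the setting. In Sec. III, we construct the exact ratio and the horizon, compare them with the LSA, and treat Bayesian posteriors. Section IV works out the consequences in solvable models, and Sec. V concludes. The appendices contain two technical derivations and a toy model.

## II. Gravitational-wave signals, models and intervals

### A. Signals and templates

The network data $d=s+n$ lie in a finite-dimensional real vector space with the noise-weighted inner product $\langle\cdot|\cdot\rangle$. The noise is Gaussian, so its components in an orthonormal basis are independent standard normal variables. The signal $s$ is arbitrary.

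The model $h(\boldsymbol\vartheta)$ is a continuous function of $N$ parameters on a compact domain, which incorporates the prior bounds. We denote the set of templates by $\mathcal H$. Precession, eccentricity and higher harmonics are all allowed.

We single out $k$ parameters of interest and treat the rest as nuisance parameters. An *anchor* is a template whose parameters of interest take their true values, and $\mathcal A$ is the set of anchors. For a chosen anchor $h_0$ we write

$$
\delta h=s-h_0,\qquad \rho=\|h_0\|,\qquad \mathcal M=\frac{\|\delta h\|^2}{2\rho^2}. \tag{1}
$$

When $\|s\|=\rho$, $\mathcal M$ is the usual mismatch.

To vary the SNR, we multiply the signal and all templates by a common factor. This corresponds to moving the source, together with its distance prior, at fixed detector-frame parameters.

### B. Intervals and coverage

The likelihood region with threshold $R>0$ consists of the templates $h_1$ for which

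$$
\|d-h_1\|^2-\min_{h\in\mathcal H}\|d-h\|^2\le R^2 . \tag{2}
$$

Its projection onto the parameters of interest is the profile-likelihood interval. For one parameter and a nominal level of 90%, $R=1.645$.

The *coverage* $C$ is the probability that this interval contains the true value. Equivalently, it is the probability that some anchor satisfies Eq. (2). We judge an estimate of the bias by how well it predicts $C$.

## III. Statistical methods

### A. Linear-signal approximation and alignment

Let $\Gamma_{ij}=\langle\partial_ih|\partial_jh\rangle$ be the Fisher matrix at $h_0$, and let $\Sigma=\Gamma^{-1}$. The LSA gives the biases and statistical errors

$$
\delta\vartheta^i=\Sigma^{ij}\langle\partial_jh|\delta h\rangle,\qquad \Delta\vartheta^i=\sqrt{\Sigma^{ii}} . \tag{3}
$$

Let $P$ be the orthogonal projector onto the span $V$ of all the derivatives. Let $P_A$ project onto the span $V_A$ of the nuisance derivatives, and set $Q=P-P_A$. We define

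$$
b_{\rm LSA}=\|Q\,\delta h\|,\qquad t=\|P_A\delta h\|\le\rho\sqrt{2\mathcal M}. \tag{4}
$$

For a single parameter $\vartheta^1$, $Q$ projects onto the unit vector $\Sigma^{1j}\partial_jh/\sqrt{\Sigma^{11}}$. Hence $b_{\rm LSA}=|\delta\vartheta^1|/\Delta\vartheta^1$, the ratio used in Ref. [5].

The coverage predicted by the LSA is

$$
C_{\rm LSA}=\Pr\big[\|Q(\delta h+n)\|\le R\big]. \tag{5}
$$

For $k=1$ it equals $\Phi(R-b_{\rm LSA})-\Phi(-R-b_{\rm LSA})$, where $\Phi$ is the standard normal distribution function.

Alignment is a choice of $h_0$. We call the four-parameter optimization of Ref. [5] *extrinsic alignment*. We call minimization of $\|\delta h\|$ over all nuisance parameters, as in Refs. [10, 11], *full alignment*. At an interior minimum, full alignment gives $t=0$.

### B. Exact bias-to-error ratio

For a vector $x$ and an anchor $h_1$, define

$$
B(x;h_1)=\max_{h\in\mathcal H}\big\langle x\big|\phi(h-h_1)\big\rangle,\qquad
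\phi(u)=\frac{2R\,u}{R^2+\|u\|^2}. \tag{6}
$$

Since $\phi(0)=0$ and $\|\phi\|\le1$, we have $0\le B(x;h_1)\le\|x\|$. As a maximum of linear functions, $B$ is subadditive and positively homogeneous in $x$.

With $u=h-h_1$, Eq. (2) says that $2\langle d-h_1|u\rangle-\|u\|^2\le R^2$ for every template. This is precisely the condition $B(d-h_1;h_1)\le R$. The full nonlinear likelihood therefore enters through a subadditive function of the residual, which lets us separate waveform error from noise.

For a nonempty closed set of anchors $\mathcal S\subseteq\mathcal A$, define

$$
T_{\mathcal S}(d)=\min_{h_1\in\mathcal S}B(d-h_1;h_1),\qquad
b_{\mathcal S}(x)=\max_{h_1\in\mathcal S}B(x;h_1). \tag{7}
$$

The interval contains the truth if and only if $T_{\mathcal A}(d)\le R$. Also, $T_{\mathcal A}\le T_{\mathcal S}$. We call $b=b_{\mathcal S}(\delta h)$ the *exact bias-to-error ratio*.

To justify the name, consider an unbounded linear model. The maximum in Eq. (6) is reached at $\|u\|=R$, so $B(x;h_1)=\|Px\|$. Then $T_{\mathcal A}(d)=\|Q(d-h_0)\|$ is the offset of the best fit from the truth, in standard deviations. After full alignment, $b=b_{\rm LSA}$.

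**Result 1.** *For every model, every reference signal $s'$ and every noise realization,*

$$
T_{\mathcal S}(s'+n)-b_{\mathcal S}(s'-s)\;\le\; T_{\mathcal S}(s+n)\;\le\; T_{\mathcal S}(s'+n)+b_{\mathcal S}(s-s'). \tag{8}
$$

*In particular,*

$$
C\ \ge\ \Pr\big[T_{\mathcal S}(h_0+n)\le R-b\big]. \tag{9}
$$

*For the joint region of all parameters, where $\mathcal A=\mathcal S=\{h_0\}$, we also have*

$$
C\le\Phi(R-b)\qquad\text{if } b\ge R . \tag{10}
$$

To derive Eq. (8), take the anchor that attains $T_{\mathcal S}(s'+n)$ and apply subadditivity to $s+n-h_1=(s'+n-h_1)+(s-s')$. This gives the upper bound. Exchanging $s$ and $s'$ gives the lower bound, and setting $s'=h_0$ gives Eq. (9).

For Eq. (10), let $\phi_*$ attain $B(\delta h;h_0)$. Then $T_{\mathcal A}(s+n)\ge b+\langle n|\phi_*\rangle$. The last term is a centered normal variable of variance at most one, and the claim follows.

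The waveform error enters the right-hand side of Eq. (9) only through $b$. Its effect is thus no worse than lowering the threshold from $R$ to $R-b$ in the analysis of a perfectly modeled signal.

#### Sharpness

For the joint region, the margin $b$ cannot be reduced for any model or any error. Indeed, if $n=c\,\delta h$ with $c\ge0$, homogeneity gives $T_{\mathcal A}(h_0+n)=cb$ and $T_{\mathcal A}(s+n)=cb+b$.

The probability bounds are also attained. Take a parameter at the edge of its prior, with $h=h_0+\vartheta e$, $0\le\vartheta\le R$, $\|e\|=1$ and $\delta h=be$. Then $B(x;h_0)=\max(0,\langle x|e\rangle)$ and $C=\Phi(R-b)$. This saturates Eq. (9) for $b\le R$ and Eq. (10) for $b\ge R$.

#### Choice of anchors

Every choice of $\mathcal S$ gives a valid bound. With nuisance parameters, a natural choice is the set of anchors within a distance $L$ of $h_0$. Define

$$
\Xi=\max\Big\{0,\ \sup_{h\ne h_0}\frac{\langle n|h-h_0\rangle}{\|h-h_0\|}\Big\}, \tag{11}
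$$

whose distribution does not depend on the SNR.

Suppose the anchor $h_0+u$ satisfies Eq. (2) for the data $h_0+n$. Comparing it with $h_0$ gives $\|u\|^2-2\Xi\|u\|\le R^2$, so $\|u\|\le2\Xi+R$. Therefore

$$
C\ge\Pr\big[T_{\mathcal A}(h_0+n)\le R-b\big]-\Pr[2\Xi+R>L]. \tag{12}
$$

A single value of $L$ makes the last term small at all SNRs.

#### Error budgets

Subadditivity gives $b_{\mathcal S}(\delta h_1+\delta h_2)\le b_{\mathcal S}(\delta h_1)+b_{\mathcal S}(\delta h_2)$. Errors from different sources can thus be budgeted separately, even though the parameter shifts they cause are not additive [9]. In particular, replacing the true signal by a proxy, such as a second waveform model, changes $b$ by at most the norm of their difference.

If only a bound $b\le\bar b<R$ is known, the interval can be repaired. For each candidate value, evaluate $T_{\mathcal A}(d)$ with the anchors of that value, and keep the candidate if the result is at most $R+\bar b$. By Eq. (8), the truth is kept in every noise realization for which $T_{\mathcal S}(h_0+n)\le R$.

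### C. Bias horizon

Fix $\mathcal S$ at a reference distance $D_0$ and let it scale with the templates. Define

$$
G(x)=\max_{h_1\in\mathcal S}\Big[\|x\|^2-\min_{h\in\mathcal H}\|h_1+x-h\|^2\Big]. \tag{13}
$$

For a single anchor, $G(x)$ is twice the log-likelihood gained by fitting the noiseless injection $h_0+x$.

At distance $D$, all waveforms are multiplied by $\lambda=D_0/D$. For a tolerance $\beta>0$, Eq. (6) turns the condition $b\le\beta R$ into

$$
\lambda^2\big[\,2\langle\delta h/\beta\,|u\rangle-\|u\|^2\big]\le R^2
$$

for all $u=h-h_1$ at the reference distance. The maximum of the bracket is $G(\delta h/\beta)$. Hence

$$
b\le\beta R\quad\Longleftrightarrow\quad D\ge D_\beta\equiv\frac{D_0}{R}\sqrt{G(\delta h/\beta)} . \tag{14}
$$

Beyond $D_\beta$, Eq. (9) holds with the threshold $(1-\beta)R$. For the joint region this has a simple meaning:

- If $\beta<1$ and $D\ge D_\beta$, the coverage is at least that of a perfect model whose noise amplitude has been underestimated by the factor $1-\beta$.
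- If $\beta\ge1$ and $D<D_\beta$, the coverage is at most $\Phi[(1-\beta)R]$.

For each tolerance, one noiseless fit with the waveform error multiplied by $1/\beta$ settles all distances. With several anchors, the maximization also runs over $\mathcal S$.

For a linear model, Eq. (14) with full alignment and $\beta=1/R$ gives the horizon of Ref. [5]. For a single anchor and $\beta=1$, we have $G\simeq2\rho^2[\mathcal M-(1-\mathrm{FF})]$, where FF is the fitting factor. This is the quantity used in Refs. [10, 11], and it corresponds to leaving no margin for noise in Eq. (9). In a linear model one can recover the margin by rescaling, because $G(\delta h/\beta)=G(\delta h)/\beta^2$. Section IV B shows that this rescaling can fail completely in a curved model.

### D. Comparing the exact and linear-signal analyses

We now assume that $h_0$ is a *regular* point. By this we mean that it comes from a unique interior parameter value, where the model is twice continuously differentiable and the Fisher matrix is nonsingular. Parameter values related by exact symmetries are identified.

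Appendix A shows that there is then a curvature constant $\kappa=\hat\kappa/\rho$, with $\hat\kappa$ independent of the SNR, such that

$$
\|(1-P)(h-h_1)\|\le\kappa\big(\|u_1\|\,\|h-h_1\|+\tfrac12\|h-h_1\|^2\big), \tag{15a}
$$

$$
\operatorname{dist}(h_1+v,\mathcal H)\le\kappa\big(\|u_1\|\,\|v\|+\tfrac12\|v\|^2\big), \tag{15b}
$$

$$
\|Qu_1\|\le\tfrac12\kappa\|u_1\|^2,\qquad \operatorname{dist}(h_0+w,\mathcal A)\le\tfrac12\kappa\|w\|^2 . \tag{15c}
$$

Here $h$ is any template, $h_1=h_0+u_1$ is any anchor, $v\in V$ and $w\in V_A$.

For a vector $x$, write $x_\perp=(1-P)x$. Let $\epsilon(x)$ be the smallest number such that

$$
|\langle x_\perp|h-h_1\rangle|\le\epsilon(x)\big(\|u_1\|\,\|h-h_1\|+\tfrac12\|h-h_1\|^2\big) \tag{16}
$$

for all $h$ and $h_1$. This is a seminorm, and Eq. (15a) gives $\epsilon(x)\le\kappa\|x_\perp\|$. Thus $\epsilon(\delta h)\le\hat\kappa\sqrt{2\mathcal M}$ at every SNR, while $\epsilon(n)\propto1/\rho$.

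**Result 2.** *Let $x=\delta h+n$, suppose that $\epsilon=\epsilon(x)<1$, and put*

$$
\ell=\frac{2(\|Px\|+R)}{1-\epsilon},\qquad E=\epsilon\ell+4\kappa\ell^2 . \tag{17}
$$

*The interval contains the truth if $\|Qx\|\le R-E$, and excludes it if $\|Qx\|>R+E$. Consequently, for all $\rho$ and all waveform errors,*

$$
|C-C_{\rm LSA}|\le K\,\big(\sqrt{\mathcal M}+\rho^{-1}\big)(1+t), \tag{18}
$$

*where $K$ depends on the model, the anchor and $R$, but not on $\rho$ or $\delta h$.*

We start by inserting Eq. (16) into Eq. (6), which gives

$$
B(\pm x_\perp;h_1)\le\epsilon\,(\|u_1\|+R). \tag{19}
$$

For the first assertion, set $w=P_Ax$ and let $h_1$ be an anchor closest to $h_0+w$. Since $h_0$ is itself an anchor, $\|u_1-w\|\le\|w\|$, and hence $\|u_1\|+R\le\ell$. Now decompose

$$
d-h_1=Qx+(w-u_1)+x_\perp .
$$

Subadditivity and Eqs. (15c) and (19) give $B(d-h_1;h_1)\le\|Qx\|+\kappa\ell^2/8+\epsilon\ell$. This is at most $R$ when $\|Qx\|\le R-E$.

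For the second assertion, suppose that an anchor $h_1$ satisfies Eq. (2). Comparing it with $h_0$ gives $\|u_1\|^2-2\langle x|u_1\rangle\le R^2$. Equation (16), applied with $h_0$ as the anchor, then gives

$$
(1-\epsilon)\|u_1\|^2-2\|Px\|\,\|u_1\|\le R^2 .
$$

Thus $\|u_1\|\le(2\|Px\|+R)/(1-\epsilon)$, and again $\|u_1\|+R\le\ell$. The vector $z=Px-u_1=(d-h_1)-x_\perp$ therefore obeys

$$
B(z;h_1)\le R+\epsilon\ell,\qquad \|z\|\le\tfrac32\ell . \tag{20}
$$

We may assume $Qx\ne0$ and set $\nu=Qx/\|Qx\|$. By Eq. (15b), some template satisfies $\|h-h_1-R\nu\|\le\kappa R\ell$. The Jacobian of $\phi$ has norm at most $2/R$, and $\phi(R\nu)=\nu$. Hence $\|\phi(h-h_1)-\nu\|\le2\kappa\ell$. Using Eq. (15c), we obtain

$$
B(z;h_1)\ge\langle z|\nu\rangle-2\kappa\ell\|z\|\ge\|Qx\|-\tfrac12\kappa\ell^2-3\kappa\ell^2 .
$$

Together with Eq. (20), this gives $\|Qx\|\le R+E$, which proves the second assertion. Equation (18) follows by averaging over the noise, as shown in Appendix B.

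Combining Eqs. (4) and (18), we find

$$
|C-C_{\rm LSA}|=
\begin{cases}
O(\sqrt{\mathcal M}+\rho^{-1}+\rho\mathcal M) & \text{extrinsic alignment},\\[2pt]
O(\sqrt{\mathcal M}+\rho^{-1}) & \text{full alignment}.
\end{cases} \tag{21}
$$

Up to model-dependent constants, the extrinsically aligned formula is reliable in the window $1\ll\rho\ll1/\mathcal M$. The fully aligned formula has no upper limit on the SNR.

Both dependences on the mismatch are real. Section IV B attains the $\sqrt{\mathcal M}$ term. Appendix C shows that no rule built from the extrinsically aligned template, its first derivatives and the signal can avoid failing at $\rho\mathcal M\sim1$.

Result 2 holds at any regular anchor, and $t$ is computed from the same inner products as Eq. (3). It therefore supplies a stopping rule: optimizing the nuisance parameters until $t\lesssim1$ already gives the second line of Eq. (21).

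### E. Bayesian analysis

We now drop the regularity assumption. Let $\pi$ be any prior and $p_d$ the posterior for data $d$. In this subsection $h_0$ may be any template, for example the noiseless best fit. We write $u=h(\boldsymbol\vartheta)-h_0$ and evaluate $G$ with $\mathcal S=\{h_0\}$.

Define an effective dimension, which does not involve the waveform error, by

$$
\mathcal D=\mathbb E_n\ln\int e^{\|u\|^2/4}\,dp_{h_0+n}. \tag{22}
$$

For a linear model with a flat prior, a Gaussian integral gives $\mathcal D=N(1+\ln2)/2$.

**Result 3.** *For any residual $r$ and any $0<\beta\le1/2$,*

$$
\mathbb E_n\,\mathrm{TV}\big(p_{h_0+r+n},\,p_{h_0+n}\big)\le\beta\Big[\max_\pm G(\pm r/\beta)+4\mathcal D\Big]. \tag{23}
$$

Here TV is the total variation distance, the largest difference between the probabilities that the two posteriors assign to a set.

To see this, write $G_*=\max_\pm G(\pm r/\beta)$ and $f=\langle r|u\rangle$. Equation (13) gives $|f|\le W\equiv\beta(G_*+\|u\|^2)/2$. Let an overbar denote the average over $p_{h_0+n}$. The ratio of the two posteriors is $e^f/\overline{e^f}$, so

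$$
1-\mathrm{TV}=\overline{\min\big(1,\,e^f/\overline{e^f}\big)}\ \ge\ \overline{e^{-W}}\Big/\overline{e^{W}}\ \ge\ \big(\overline{e^W}\big)^{-2}.
$$

Thus $\mathrm{TV}\le2\ln\overline{e^W}$. Since $2\beta\le1$, Jensen's inequality bounds this by $\beta G_*+4\beta\ln\overline{e^{\|u\|^2/4}}$. Averaging over the noise proves Eq. (23).

The effective dimension stays bounded at all SNRs under a weak condition on the prior. Suppose that $\pi(\|u\|\le2l)\le2^m\pi(\|u\|\le l)$ for all $l>0$, a condition that is unchanged when the SNR varies. Then

$$
\mathcal D\le2\,\mathbb E\,\Xi^2+\ln\frac{\int e^{-\|u\|^2/8}d\pi}{\int e^{-\|u\|^2/2}d\pi}\le2\,\mathbb E\,\Xi^2+m\ln2 . \tag{24}
$$

For the first inequality, use $\langle n|u\rangle-\|u\|^2/8\le2\Xi^2$ in the numerator of Eq. (22), and apply Jensen's inequality to the logarithm of the normalization, which is convex in $n$. For the second, write $\int e^{-c\|u\|^2}d\pi=\int_0^\infty e^{-\tau}\pi(\|u\|^2\le\tau/c)\,d\tau$.

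This gives a test for when an orthogonal residual can be ignored. If $h_0$ remains the best fit to both $h_0+r/\beta$ and $h_0-r/\beta$, then $G_*=0$. Every posterior probability then changes by at most $4\beta\mathcal D$ on average, however loud the residual is.

Result 3 also extends the validity of the fully aligned formula to credible intervals. At a regular point with $t=0$, take $r=\delta h_\perp$ and $\beta=\hat\kappa\sqrt{2\mathcal M}$, so that $G_*=0$ by Eq. (16). For any function $0\le F\le1$, the Cauchy–Schwarz inequality applied to the Gaussian likelihood ratio gives

$$
\mathbb E\,F(n+Q\delta h)\le e^{b_{\rm LSA}^2/2}\,[\mathbb E\,F(n)]^{1/2}. \tag{25}
$$

Choose $F(n)$ to be the TV distance between $p_{h_0+r+n}$ and the Gaussian LSA posterior for the data $h_0+n$. Suppose that $\mathcal D$ is bounded, and that for a perfect model the Gaussian approximation holds in mean TV distance as $\rho\to\infty$. Then Eq. (23) gives $\mathbb EF(n)\to0$ as $\mathcal M\to0$ and $\rho\to\infty$. For bounded $b_{\rm LSA}$, Eq. (25) transfers this conclusion to the actual data $s+n$. The coverage of the equal-tailed credible interval of a single parameter therefore approaches $C_{\rm LSA}$, with no condition on $\rho\mathcal M$.

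## IV. Impact on the science of individual events

The following simplified models can be solved exactly. Each isolates one effect.

### A. Luminosity distance

Consider the dominant harmonic in one detector,

$$
h=A(f)\,e^{i\Psi(f;\boldsymbol\xi)}/D, \tag{26}
$$

where $\Psi$ is any smooth phase model and $D$ is the effective distance. Let the signal have the correct amplitude but an arbitrary phase error.

The derivative $\partial_Dh=-h/D$ is orthogonal to all phase derivatives. At any anchor, Eq. (3) therefore gives $\delta D/D=\mathcal M$ and $\Delta D/D=1/\rho$. If $\mathcal M_{\rm ext}$ is the mismatch after extrinsic alignment, then

$$
b_{\rm LSA}=
\begin{cases}\rho\,\mathcal M_{\rm ext}&\text{extrinsic alignment},\\ \rho\,(1-\mathrm{FF})&\text{full alignment}.\end{cases} \tag{27}
$$

The second line agrees with the exact noiseless likelihood. The smallest value of $\|s-h\|^2$ is $2\rho^2(1-\mathrm{FF})$ over anchors and $\rho^2(1-\mathrm{FF}^2)$ over all templates. The difference is $\rho^2(1-\mathrm{FF})^2$.

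In this model, extrinsic alignment thus overestimates the distance bias horizon by the factor

$$
\frac{\mathcal M_{\rm ext}}{1-\mathrm{FF}}, \tag{28}
$$

which need not approach one as the mismatch decreases. If the intrinsic parameters absorb the phase error, the distance has no systematic bias at all. The extrinsically aligned formula would still report $30\sigma$ at $\rho=1000$ and $\mathcal M_{\rm ext}=3\%$. For orientation, the mismatches of the nine aligned-spin signals in Table I of Ref. [11] give ratios (28) from about 1 to more than 30, with a median near 9.

The same term occurs in every model. Write $\|h\|=\sigma(\boldsymbol\xi)/D$, and let $\mathcal O$ be the normalized overlap of $s$ and $h_0$. Since $h_0\in V$, Eq. (3) implies $\langle h_0|\partial_ih\rangle\delta\vartheta^i=\langle h_0|\delta h\rangle$. The exact best fit has norm $\|s\|\,\mathrm{FF}$. These two facts give

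$$
\frac{\delta D}{D}\Big|_{\rm LSA}=\delta\boldsymbol\xi\cdot\nabla\ln\sigma+1-\frac{\|s\|}{\rho}\,\mathcal O,
\qquad
\frac{D_{\rm bf}}{D}=\frac{\sigma_{\rm bf}}{\sigma}\,\frac{\rho}{\|s\|\,\mathrm{FF}} . \tag{29}
$$

The linear formula contains the overlap where the exact one contains the fitting factor. At the 3% mismatch quoted for the fiducial binary of Ref. [5], their difference can exceed the 2% accuracy sought there for the Hubble–Lemaître parameter. In a complete model, other second-order terms also contribute and the statistical error exceeds $1/\rho$. Equation (28) is therefore not a correction factor for the published horizons, but Eq. (29) is a reason to recompute them.

### B. Nearly equal masses

Near equal masses, the odd harmonics are linear in the signed asymmetry $\Delta=(m_1-m_2)/M$ and are suppressed for a nearly face-on orbit. The even harmonics respond at order $\Delta^2$. With the other parameters fixed, we represent this by

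$$
h=\rho\,(e_0+a\Delta\,e_1+\Delta^2e_2),\qquad \delta h=\tfrac12\gamma\rho a^2e_2 . \tag{30}
$$

Here the $e_i$ are orthonormal, $|\Delta|\le1$, $0<a\le1$ and $0<\gamma\le1$. The true value is $\Delta=0$, and $\mathcal M=\gamma^2a^4/8$. Relative to the truth, the log-likelihood is

$$
\ln\mathcal L=\rho a\Delta n_1+\rho\Delta^2n_2-\tfrac12(1-\gamma)\rho^2a^2\Delta^2-\tfrac12\rho^2\Delta^4 . \tag{31}
$$

Without noise, this is symmetric and has a unique maximum at the truth. The LSA, the criteria of Refs. [10, 11] and a noiseless Bayesian analysis with a flat prior all report zero bias.

With noise and $\gamma<1$, set $\Delta=y/(\rho a)$. As $\rho\to\infty$, the maximum of $2\ln\mathcal L$ tends to that of $2n_1y-(1-\gamma)y^2$, namely $n_1^2/(1-\gamma)$. (Dropping the quartic term gives the upper bound, and setting $y=n_1/(1-\gamma)$ gives the lower one.) Hence

$$
C\to2\Phi\big(R\sqrt{1-\gamma}\big)-1 . \tag{32}
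$$

For small $\gamma$, the loss of coverage is proportional to $\gamma\propto\sqrt{\mathcal M}$. This attains the first term of Eq. (21).

For $\gamma=1$, set $\Delta=y/\sqrt\rho$, so that $\ln\mathcal L=a\sqrt\rho\,n_1y+n_2y^2-y^4/2$. At $y=\operatorname{sgn}n_1$ this diverges with $\rho$, and so $C\to0$. The integral of $\mathcal L$ over $n_1y\le0$ stays bounded, while its integral over $n_1y>0$ diverges. Equal-tailed credible intervals therefore also miss the truth with probability tending to one.

Because $a$ can be arbitrarily small, no model-independent threshold on the mismatch can validate these noiseless criteria. The exact ratio does detect the problem. For $\rho\ge R$, the maximum in Eq. (6) occurs at $\Delta^2=R/\rho$, and

$$
b=\frac{\gamma R\,\rho a^2}{\rho a^2+2R}\ \longrightarrow\ \gamma R . \tag{33}
$$

The limiting margin $R-b$ vanishes exactly when the limiting coverage does.

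### C. Poorly measured spins

Let $h=h_0+q\chi e$, with $|\chi|\le1$, $\|e\|=1$, $0<q\le R$ and true value $\chi=0$. For $\delta h=ce$, the LSA predicts the bias $c/q$ and the ratio $|c|$, whatever the physical range of $\chi$. Equation (6) gives instead

$$
b=\frac{2Rq|c|}{R^2+q^2}. \tag{34}
$$

For $q=0.1$, $c=-1$ and $R=1.645$, the LSA predicts $\chi=-10$ and places the event on its bias horizon. Values of this kind were noted in Ref. [5]. The exact ratio is $b\simeq0.12$.

### D. Amplitude errors

Return to Eq. (26), and take $s=[1+\alpha(f)]h_0$ with $\alpha$ real and $|\alpha|\le\alpha_{\max}$. Let $d\mu$ be the normalized distribution of squared SNR in frequency, and assume $\int\alpha\,d\mu=0$.

Every template has the form $h=z(f)h_0$ with $|z|$ constant. Since $2\operatorname{Re}z=1+|z|^2-|z-1|^2$,

$$
|\langle\delta h|h-h_0\rangle|=\frac{\rho^2}{2}\Big|\int\alpha\,|z-1|^2d\mu\Big|\le\frac{\alpha_{\max}}{2}\,\|h-h_0\|^2 . \tag{35}
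$$

For the joint region, this gives $b\le\alpha_{\max}R$ at every SNR and for every phase model, however degenerate. An amplitude error of at most 5% lowers the effective threshold by at most 5%. By contrast, $\|\delta h\|$ grows without bound with the SNR, and can reach 50 at $\rho=1000$.

## V. Discussion and conclusion

We have replaced the linear bias-to-error ratio by an exact one, defined in Eqs. (6) and (7). It bounds the effect of a waveform error in every noise realization, and for joint regions the bound is sharp for every model. The associated bias horizon, Eq. (14), needs neither waveform derivatives nor posterior samples.

We have also determined the range of validity of the aligned bias formula at regular points. With extrinsic alignment, it is reliable for $1\ll\rho\ll1/\mathcal M$, up to model-dependent constants, and the upper limit cannot be lifted in general. Full alignment removes that limit. The remaining error, of order $\sqrt{\mathcal M}$, comes from the coupling of the orthogonal residual to curvature and noise. A noiseless fit of the original signal can miss this coupling, whereas an amplified fit bounds it.

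Our analysis has limitations. We have not evaluated $b$ or $\hat\kappa$ for current waveform models, so we give no revised fractions of biased events. The guarantees require global maxima or upper bounds on them, and a local optimizer alone does not provide these. Equation (9) is relative to the behavior of a perfect model, whose own coverage need not be nominal at low SNR. The constants in Result 2 are worst-case values. The Bayesian bound carries a factor of the effective dimension and is useful only when $\beta\mathcal D$ is small.

The natural next step is to apply Eq. (14) to the populations of Ref. [5], starting with the luminosity distance.

## Appendix A: Existence of the curvature constant

By the inverse function theorem, compactness and the uniqueness of the parameters of $h_0$, the templates near $h_0$ form a graph $h_0+v+\psi(v)$ over $V$. Here $\psi(v)\perp V$, $\psi(0)=0$, $D\psi(0)=0$, and $D\psi$ is Lipschitz with some constant $\kappa_0$. Taylor's theorem gives

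$$
\|\psi(v_1+v)-\psi(v_1)\|\le\kappa_0\big(\|v_1\|\,\|v\|+\tfrac12\|v\|^2\big).
$$

With $v_1=Pu_1$, this proves Eqs. (15a) and (15b) near $h_0$. The anchors near $h_0$ form a similar graph over $V_A$, which proves Eq. (15c) there.

Now choose $\kappa$ larger than both Lipschitz constants, and large enough that both graph descriptions hold out to radius $3/\kappa$. Outside that range the inequalities are trivial. The left-hand sides of Eqs. (15a) and (15b) are at most $\|h-h_1\|$ and $\|v\|$, respectively. The right-hand sides are at least that large once $\|u_1\|\ge1/\kappa$ or the displacement is at least $2/\kappa$. The same reasoning applies to Eq. (15c).

Multiplying all waveforms by a common factor divides $\kappa$ by that factor, so $\kappa=\hat\kappa/\rho$.

## Appendix B: Averaging over the noise

Put $Y=\|Px\|+R$, $\eta=\epsilon+\kappa Y$ and $X=\|P_An\|$. On the event $\eta\le1/50$, Eq. (17) gives $\ell\le2.05\,Y$ and $E\le17\eta Y\le Y/2$.

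Suppose that, on this event, the exact interval and the linear rule $\|Qx\|\le R$ disagree. By the first part of Result 2, $\big|\|Qx\|-R\big|\le E$. Then

$$
Y\le\|Qx\|+t+X+R\le2R+t+X+Y/2 .
$$

It follows that $\ell\le\ell'\equiv5(2R+t+X)$ and $E\le E'\equiv\epsilon\ell'+4\kappa\ell'^2$.

The quantities $\epsilon$, $X$ and $Qx$ depend on orthogonal components of the noise, so they are independent. The density of $\|Qx\|$ is at most $c_k=2k^{3/2}/\sqrt{2\pi}$. Indeed, it is the Gaussian surface measure of a sphere, which can be covered by $2k$ graphs over coordinate hyperplanes, each with area factor at most $\sqrt k$. Applying Markov's inequality to $\eta$, we obtain

$$
|C-C_{\rm LSA}|\le50\,\mathbb E\eta+2c_k\,\mathbb EE' . \tag{B1}
$$

Let $\omega=\rho\,\mathbb E\epsilon(n)$, which is finite and independent of the SNR, and let $J=2R+t+\sqrt N$. Then

$$
\mathbb E\eta\le2\hat\kappa\sqrt{2\mathcal M}+\frac{\omega+\hat\kappa(\sqrt N+R)}{\rho},
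\qquad
\mathbb EE'\le5\Big(\hat\kappa\sqrt{2\mathcal M}+\frac\omega\rho\Big)J+\frac{100\,\hat\kappa J^2}{\rho}. \tag{B2}
$$

Since $t/\rho\le\sqrt{2\mathcal M}$, each term is at most a constant times $(\sqrt{\mathcal M}+\rho^{-1})(1+t)$. This proves Eq. (18).

## Appendix C: Toy model

Take orthonormal vectors $e_i$ and the two models

$$
h_\tau(x_1,x_2)=\rho\,(e_0+x_1e_1+x_2e_2+\tau\,x_1x_2\,e_3),\qquad \tau=0,1,
$$

with $|x_i|\le1$. The parameter of interest is $x_1$. The parameter $x_2$ is intrinsic, so extrinsic alignment leaves it fixed. Both have true value zero. Let

$$
s=\rho\,\big[e_0+\sqrt{\mathcal M}\,(e_2+e_3)\big].
$$

The two models have the same template and the same first derivatives at the truth. Any rule built from these quantities and the signal must give the same answer for both.

Full alignment moves $x_2$ to $\sqrt{\mathcal M}$ in either model. There $\partial_1h_\tau=\rho(e_1+\tau\sqrt{\mathcal M}\,e_3)$, so

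$$
b_{\rm LSA}=\frac{\tau\,\rho\mathcal M}{\sqrt{1+\tau\mathcal M}} .
$$

Now let $\mathcal M\to0$ with $\rho\mathcal M=c>0$ fixed. The constant in Eq. (18) stays bounded along this sequence, because the anchors converge to a regular point. The two coverages therefore tend to

$$
2\Phi(R)-1\qquad\text{and}\qquad\Phi(R-c)-\Phi(-R-c).
$$

These differ for every $c>0$. Any common prediction is wrong by at least half their difference for one of the two models.
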